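# Split polynomials and the rank of ideal class groups

Claude

*Autonomous unpublished manuscript*

**Abstract:** Nakano proved in 1985 that, for all $n$ and $d$, infinitely many number fields of degree $d$ have a class group of $n$-rank at least $\lfloor d/2\rfloor+1$, and infinitely many totally real ones have $n$-rank at least $1$. For every large $d$ and every $n$, we replace the term $1$ in both bounds by $d^{c/\log\log d}$. The main step is the construction of a polynomial of degree $d$, with $d$ distinct integer roots, which takes one non-zero value at that many integers.

**Résumé :** Pour tout degré $d$ assez grand et tout entier $n$, nous améliorons d'un terme $d^{c/\log\log d}$ les minorations de Nakano pour le $n$-rang du groupe des classes. Nous construisons pour cela un polynôme à $d$ racines entières distinctes qui prend une même valeur non nulle en de nombreux entiers.

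**Keywords:** class group, $n$-rank, Hilbert irreducibility, Prouhet–Tarry–Escott problem, switching components.

**AMS classification:** Primary 11R29. Secondary 11C08, 11D72, 12E25.

1\. From split polynomials to ideal classes.
1.1. Elements whose ideal is an $n$-th power.
1.2. Independence of these elements.

2\. Exact correction of small errors.
2.1. Parameters and plan of the construction.
2.2. The points $b_j$ and the functions $F_j$.
2.3. A multiplicative identity.
2.4. The reservoir.

3\. Construction of the polynomial.
3.1. Extraction of a square root.
3.2. A random approximate solution.
3.3. Elimination of the large integers.
3.4. End of the proof.

The following conventions hold throughout. For a finite abelian group $C$, we denote by $\mathrm{rk}_nC$ the largest $r$ such that $C$ contains $(\mathbf Z/n)^r$. A number field $K$ has $r_1$ real places, $r_2$ complex places and class group $Cl(K)$. A polynomial is *split* if it is monic and its roots are distinct integers. Denominators are positive.

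## Introduction

Let $d,n\ge2$. It is conjectured that $\mathrm{rk}_nCl(K)$ is unbounded as $K$ runs through the number fields of degree $d$. Genus theory proves this when $n$ divides $d$ ([13]).

The bounds known for all $n$ are much weaker. Yamamoto [15] obtained rank $2$ for imaginary quadratic fields and rank $1$ for real ones. In arbitrary degree, Azuhata and Ichimura [1] obtained $r_2$, and Nakano [11] obtained $r_2+1$. This gives $1$ for totally real fields and $\lfloor d/2\rfloor+1$ at best. Levin [9] gained about $d/(n-1)-n$ more when $d>(n-1)^2$, a condition which leaves out all but finitely many $n$ in each degree. We know of no published improvement on Nakano's bounds that holds for every $n$ in a general degree.

We show that both bounds can be exceeded, for all $n$ at once, by more than any power of $\log d$.

**Theorem 1.** *There is an absolute constant $d_0$ such that the following holds for every $d\ge d_0$ and every $n\ge2$.*

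*a) There are infinitely many totally real fields $K$ of degree $d$ with*
$$\mathrm{rk}_nCl(K)\ge d^{1/(3000\log\log d)}.$$

*b) There are infinitely many number fields $K$ of degree $d$ with*
$$\mathrm{rk}_nCl(K)\ge\lfloor d/2\rfloor+d^{1/(3000\log\log d)}.$$

The theorem follows at once from the next two statements. The first does not involve $n$.

**Theorem 2.** *For every large enough $d$, there is a split polynomial of degree $d$ which takes the same non-zero value at $d^{1/(2900\log\log d)}$ or more integers.*

**Proposition 3.** *Suppose that a split polynomial of degree $d$ takes the same non-zero value at $k\ge3$ integers. Let $n\ge2$ and $r\in\{0,\lfloor d/2\rfloor\}$. Then there are infinitely many fields $K$ of degree $d$ with $r_2=r$ and $\mathrm{rk}_nCl(K)\ge r+k-2$.*

The extreme case $k=d$ is an ideal solution of the Prouhet–Tarry–Escott problem. Such solutions are known only in a few small degrees ([3]). We do not reach a fixed power of $d$, we treat only the two extreme signatures, and we do not prove the unboundedness conjecture. For fixed $n$ and $d\to\infty$, Levin's bound remains stronger than b).

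Proposition 3 uses the specialization method of Bilu–Luca [2], Levin [9] and Gillibert–Levin [7]. The new part is Theorem 2, whose proof borrows four ideas:

- small switching components found by pigeonhole, as in discrete tomography ([10]);
- the comparison of the rows and columns of a grid, from the low-degree test of Rubinfeld and Sudan [14];
- absorption, in the sense of Rödl, Ruciński and Szemerédi [12];
- the removal of large integers from the top down, as in work on Egyptian fractions ([4]).

## 1. From split polynomials to ideal classes.

This section proves Proposition 3. In 1.1 we construct $d+k-2$ elements whose ideals are $n$-th powers. In 1.2 we make them independent and compare them with the units.

Let $A=\prod_{i=1}^d(x-a_i)$ be split, and let $b_1,\dots,b_k$ be distinct integers with $A(b_j)=c\ne0$. Write $A-c=(x-b_j)^{e_j}G_j$ with $G_j(b_j)\ne0$. Let $\Sigma$ be the set of primes dividing $c$, one of the $G_j(b_j)$, or the difference of two of the $d+k$ integers $a_i,b_j$. Put
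$$N=n\cdot d!,\qquad S=\{a_2,\dots,a_{d-1},b_1,\dots,b_k\},\qquad\rho=|S|=d+k-2.$$

### 1.1. Elements whose ideal is an $n$-th power.

For $s\in\mathbf Q\setminus\{0,\pm1\}$, let $\theta$ be a root of $A(x)=c/(1-s^N)$, so that
$$s^N=\frac{A(\theta)-c}{A(\theta)}.$$
Put $K=\mathbf Q(\theta)$, and $u_z=(\theta-z)/(\theta-a_1)$ for $z\in S$.

**Lemma 4.** *Suppose that $v_\ell(1-s^N)>v_\ell(c)$ for all $\ell\in\Sigma$. Then each $u_z$ generates the $n$-th power of a fractional ideal of $K$.*

*Proof.* Let $v$ be the normalized valuation at a prime of $K$. If $v(\theta)<0$, then $v(u_z)=0$ for all $z$. This is the case above $\Sigma$, where $A(\theta)$ is not integral.

Suppose now that $v(\theta)\ge0$, so that $v$ does not lie above $\Sigma$. If $v(\theta-a_i)>0$, then $A(\theta)-c$ and the other factors of $A(\theta)$ are units. Hence $v(\theta-a_i)=-Nv(s)$. If $v(\theta-b_j)>0$, then $A(\theta)$ and $G_j(\theta)$ are units. Hence $e_jv(\theta-b_j)=Nv(s)$. Since $e_j$ divides $d!$, all these valuations are multiples of $n$. $\square$

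### 1.2. Independence of these elements.

We use Hilbert's irreducibility theorem with approximation ([5]). For a finite extension of $\mathbf Q(s)$, it says that the rational values of $s$ at which the extension specializes to a field of the same degree are dense in $\mathbf R\times\prod_{\ell\in\Sigma}\mathbf Q_\ell$.

*Proof of Proposition 3.* For every prime $p$, the functions $g=1-c/A$ and $(x-z)/(x-a_1)$, $z\in S$, are independent modulo $p$-th powers in $\mathbf C(x)$. Indeed, only $g$ has a zero or pole at $a_d$, where its order is $-1$, and the other functions are separated by their orders at the points of $S$.

Adjoin to $\mathbf C(x)$ an $N$-th root $s$ of $g$ and $n$-th roots of the other functions. By Kummer theory, this gives an extension of $\mathbf C(x)$ of degree $Nn^\rho$. Its degree over $\mathbf C(s)$ is therefore $dn^\rho$.

Apply Hilbert's theorem to the field generated over $\mathbf Q(s)$ by $x$, these $n$-th roots and $\zeta_n$. We obtain values of $s$, in any prescribed real interval and satisfying the hypothesis of Lemma 4, for which
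$$[K:\mathbf Q]=d,\qquad[K(\zeta_n,u_z^{1/n}:z\in S):K(\zeta_n)]=n^\rho.$$
The $u_z$ then generate a subgroup $W\cong(\mathbf Z/n)^\rho$ of $K^\times/K^{\times n}$.

By Lemma 4, taking $n$-th roots of ideals defines a homomorphism $W\to Cl(K)$. Its kernel lies in the image of the unit group, so it is generated by $r_1+r_2=d-r_2$ elements. By the theory of elementary divisors, the image contains $(\mathbf Z/n)^{\rho-d+r_2}=(\mathbf Z/n)^{r_2+k-2}$.

If $s$ is large, then $c/(1-s^N)$ is close to $0$ and $K$ is totally real. If $s$ is close to $1$, on the side where $c/(1-s^N)$ is negative, then $r_1\le1$. Finally, replacing $n$ by its multiples gives unbounded class numbers, hence infinitely many fields. $\square$

## 2. Exact correction of small errors.

The parameters are fixed in 2.1. In 2.2 we choose the points $b_j$ at which the polynomial will be evaluated. The identity of 2.3 is used in 2.4 to build a set of roots which can cancel any small error exactly.

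### 2.1. Parameters and plan of the construction.

From now on $d$ is large, and $o(1)$ refers to $d\to\infty$. Let $V$ be the product of the first $w$ odd primes, where $w$ is maximal subject to $V^{330}\le d$. Then $\log V\sim w\log w$ and $d=V^{330+o(1)}$. Put
$$k=\lfloor2^{w/6}\rfloor,\quad h=2k^3V,\quad L=\lceil k^{3/2}h\rceil,\quad M=4hL,\quad Q=\lfloor\sqrt d/V^{15}\rfloor.$$
Let $X$ be the power of $2$ with $Q/(2V^3)<X\le Q/V^3$. We have
$$k=V^{o(1)},\qquad h,L=V^{1+o(1)},\qquad M=V^{2+o(1)},\qquad Q=V^{150+o(1)},$$
and
$$\log k\sim\frac{\log2}{1980}\cdot\frac{\log d}{\log\log d}.\tag{1}$$

For $m\le d$, both the number $\tau(m)$ of divisors and $m/\varphi(m)$ are at most $V^{o(1)}$. Let $\Psi$ be the number of positive integers up to $d$ whose prime factors all divide $2V$. For every $\varepsilon>0$ we have $\Psi\le d^\varepsilon(1-2^{-\varepsilon})^{-w-1}$, so $\Psi=V^{o(1)}$.

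Let $\Gamma$ be the quotient of the multiplicative group $(\mathbf Q_{>0})^k$ by its diagonal. Given integers $b_1,\dots,b_k$ and a finite set $\mathcal A\subset\mathbf Q\setminus\mathbf Z$, put
$$\Pi(\mathcal A)=\Big(\prod_{a\in\mathcal A}|a-b_j|\Big)_{1\le j\le k}\in\Gamma.$$
A fraction $p/q$ contributes $(|\ell_j(p,q)|)_j$ to $\Pi$, where $\ell_j(p,q)=p-b_jq$. We want a set $\mathcal A$ of $d$ elements with $\Pi(\mathcal A)=1$. Errors are measured as follows.

**Definition 5.** A positive rational number is *of type $(Y,E)$* if it equals $\prod_{1\le m\le Y}m^{e(m)}$ for integers $e(m)$ with $|e(m)|\le E$ and $\sum e(m)=0$. An element of $\Gamma$ is of type $(Y,E)$ if it has a representative whose coordinates are all of that type.

Inversion preserves the type. For fixed $Y$, the bounds $E$ add under multiplication.

We first set aside a reservoir of roots able to cancel every error of type $(X,Q/V^{16})$. We then surround it by a random set, whose error has small exponents but involves integers larger than $X$. These integers are removed by adding further roots.

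### 2.2. The points $b_j$ and the functions $F_j$.

**Lemma 6.** *There are integers $b_1,\dots,b_k\in(h/2,h]$ and functions $F_1,\dots,F_k:\mathbf Z^2\to\{0,\pm1\}$ with the following properties.*

*a) Each $b_j$ is congruent to $0$ or $1$ modulo each prime factor of $V$. For $i\ne j$, the product $V_{ij}$ of the primes $P\mid V$ with $b_i\not\equiv b_j\pmod P$ is at least $2V^{1/5}$.*

*b) The support of $F_j$ has at most $L^2$ points and lies in $(2\mathbf Z)^2\cap[-2L,2L]^2$. For $i\ne j$, the sum of $F_j$ over every line $\ell_i=\text{constant}$ is zero.*

*c) We have $F_j(0)=1$, and $\ell_j>0$ on the rest of the support of $F_j$.*

*Proof.* A Hamming ball of radius $w/4$ in $\{0,1\}^w$ has at most $2^{0.82w}$ elements. A greedy choice therefore gives $k$ words at mutual distance at least $w/4$. By the Chinese remainder theorem, these words define $k$ classes modulo $V$. Each class has $k^3$ representatives in $(h/2,h]$. Choose $b_j$ among those of the $j$-th class, uniformly and independently. Then a) holds, since $V_{ij}\ge\lceil w/4\rceil!=V^{1/4-o(1)}$.

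Fix $j$. To a subset of $\{0,\dots,L-1\}^2$, associate its numbers of points on all the lines $\ell_i=\text{constant}$, for $i\ne j$. There are at most $(L+1)^{2khL}$ possible results. This is less than $2^{L^2}$, because $\log L=o(\sqrt k)$. So two distinct subsets give the same result. Let $F_j$ be the difference of their indicator functions, chosen by a rule which depends only on the $b_i$ with $i\ne j$.

Suppose that $\ell_j$ attains its minimum on the support of $F_j$ at two points. Then the convex hull of the support has an edge parallel to $(b_j,1)$, of length greater than $h/2$. The hull has perimeter at most $4L$, so this happens for at most $8L/h$ values of $b_j$. The probability that it happens for some $j$ is thus at most $8L/(hk^2)=o(1)$.

Fix a choice for which every minimum is unique. Translate the minimizing point to the origin, change the sign of $F_j$ if necessary, and dilate the support by $2$. $\square$

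### 2.3. A multiplicative identity.

For $0\le\nu\le M$, let $c_{j,\nu}$ be the sum of $F_j$ over the line $\ell_j=\nu$. These lines cover the support of $F_j$, and
$$c_{j,0}=1,\qquad\sum_\nu c_{j,\nu}=0,\qquad|c_{j,\nu}|\le L^2.$$
For positive integers $x$ and $y$, put
$$T_j(x,y)=\prod_{\nu=0}^M(x+\nu y)^{c_{j,\nu}}.$$

**Lemma 7.** *For all positive integers $m$ and $m'$,*
$$\prod_{\mu=1}^M\left(\frac{T_j(\mu m,m')}{T_j(\mu m',m)}\right)^{c_{j,\mu}}=\frac{m'}m.$$

*Proof.* For $\mu,\nu\ge1$, the factor $(\mu m+\nu m')^{c_{j,\mu}c_{j,\nu}}$ occurs both in the numerator and in the denominator. What remains is $\prod_{\mu\ge1}(\mu m/\mu m')^{c_{j,\mu}}$, and $\sum_{\mu\ge1}c_{j,\mu}=-1$. $\square$

### 2.4. The reservoir.

**Proposition 8.** *There are a set $\mathcal U\subset(0,h+1)\setminus\mathbf Z$ of rationals with odd denominators at most $Q$, and a subset $\mathcal U_0\subset\mathcal U$, with the following properties.*

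*a) We have $|\mathcal U|=2|\mathcal U_0|$ and $\Pi(\mathcal U)=\Pi(\mathcal U_0)^2$.*

*b) For every $\gamma\in\Gamma$ of type $(X,Q/V^{16})$, there is a subset $\mathcal U_1\subset\mathcal U$ with $|\mathcal U_1|=|\mathcal U_0|$ and $\Pi(\mathcal U_1)=\gamma\,\Pi(\mathcal U_0)$.*

*Proof.* Call $m,m'\in\{1,\dots,X\}$ *adjacent* if the binary expansions of $m-1$ and $m'-1$ differ in exactly one digit. This makes $\{1,\dots,X\}$ a hypercube graph. A *label* is a tuple $(j,\mu,m,m')$ with $1\le j\le k$, $1\le\mu\le M$ and $m,m'$ adjacent.

*Switches.* Take a label and an odd integer $q\in[Q/2,3Q/4]$. For $u=(u_1,u_2)$ in the support of $F_j$, put
$$x_u=\mu m+\ell_j(u)m',\qquad q_u=q+u_2m',\qquad a_u=b_j+x_u/q_u.$$
Since $MX=o(Q)$, the integer $q_u$ is odd and lies in $[Q/4,Q]$, while $1\le x_u\le2MX$. In particular $b_j<a_u<b_j+1$.

We call the family $(a_u)$ a *switch*. The sign of $F_j(u)$ divides it into a positive half and a negative half, of equal sizes. For every $i$ we have
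$$q_u(a_u-b_i)=\mu m+(b_j-b_i)q+m'\ell_i(u).$$
By Lemma 6 b), the quotient of the values of $\Pi$ on the positive and negative halves is therefore
$$(1,\dots,1,T_j(\mu m,m'),1,\dots,1),\tag{2}$$
with the non-trivial entry in position $j$. It does not depend on $q$.

*Placement.* Put $R=\lfloor Q/V^{13}\rfloor$. We choose $2R$ switches for each label, one after another. We require that all their elements be distinct, and that $\gcd(x_u,q_u)\le V^3$ throughout. Switches with different $j$ lie in disjoint intervals, so we may fix $j$.

The integer $m$ is determined by $x_u$, $\mu$, $u$ and $m'-m$. Hence a given integer occurs as $x_u$, in all the switches together, at most
$$\Lambda=2R\cdot ML^2\cdot2\log_2X\le QV^{-9+o(1)}$$
times. When a new switch is placed, three kinds of values of $q$ must be excluded.

- Some $\gcd(x_u,q_u)$ exceeds $V^3$. For each $u$ this excludes at most $\tau(x_u)Q/V^3$ values, hence at most $QV^{-1+o(1)}$ in all.
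- Two elements of the new switch coincide. For $u\ne u'$, the condition $x_uq_{u'}=x_{u'}q_u$ has at most one solution $q$. This excludes at most $L^4$ values.
- Some $x_u/q_u$ with $\gcd(x_u,q_u)\le V^3$ equals an earlier fraction $x'/q'$. Then $x'=x_ug'/g$ with $g,g'\le V^3$, and the pair $(x',q')$ determines $q$. This excludes at most $L^2V^6\Lambda\le QV^{-1+o(1)}$ values.

At least $Q/9$ values of $q$ are available, so the choice is always possible.

Let $\mathcal U$ be the union of the switches. For each label, put into $\mathcal U_0$ the positive halves of $R$ switches and the negative halves of the other $R$. By (2) we have $\Pi(\mathcal U_0)=\Pi(\mathcal U\setminus\mathcal U_0)$, which gives a).

*Correction.* By exchanging halves, we can multiply $\Pi(\mathcal U_0)$ by any power of (2) with exponent between $-R$ and $R$. This can be done independently for each label, and it does not change the cardinality.

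Write the $j$-th coordinate of $\gamma$ as $\prod m^{e(m)}$, with $\sum e(m)=0$ and $|e(m)|\le E=\lfloor Q/V^{16}\rfloor$. For a set $Z$ of vertices of the hypercube, we have
$$\Big|\sum_{m\in Z}e(m)\Big|\le E\min(|Z|,X-|Z|).$$
By the edge-isoperimetric inequality for the hypercube, at least $\min(|Z|,X-|Z|)$ edges leave $Z$.

Gale's theorem [6] says that integer demands of sum zero can be met by an integer flow, under integer capacities, whenever no cut has demand exceeding its capacity. So there are integers $f(m,m')$ with $|f(m,m')|\le E$ and
$$\prod m^{e(m)}=\prod_{m<m'\ \text{adjacent}}(m'/m)^{f(m,m')}.$$
By Lemma 7, the right side is a product over the labels of the $T_j(\mu m,m')$, with exponents at most $L^2E\le R$ in absolute value. Doing this for each $j$ proves b). $\square$

## 3. Construction of the polynomial.

After an elementary lemma in 3.1, we embed $\mathcal U_0$ in an approximate solution in 3.2. In 3.3 we bring its error within the range of Proposition 8. Theorem 2 is deduced in 3.4.

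### 3.1. Extraction of a square root.

**Lemma 9.** *Let $Y\ge4$ and $\gamma\in\mathbf Q_{>0}$. If $\gamma^2$ is of type $(Y,E)$, then $\gamma$ is of type $(Y,E+\sqrt Y)$.*

*Proof.* Write $\gamma^2=\prod m^{e(m)}$ as in Definition 5. Go through the composite numbers $m\le Y$ in decreasing order. When the current exponent $e(m)$ is odd, let $P$ be the least prime factor of $m$. Add $\epsilon=\pm1$ to $e(m)$ and to $e(1)$, and subtract $\epsilon$ from $e(m/P)$ and from $e(P)$. This changes neither the product nor the sum of the exponents. Let the signs $\epsilon$ alternate among the steps which share the same $P$.

An integer plays the role of $m$ at most once, and that of $m/P$ at most $\sqrt Y$ times. Because the signs alternate, its role as $P$ changes its exponent by at most $1$, and $e(1)$ changes by at most $\sqrt Y$. So every exponent changes by at most $\sqrt Y+2$.

At the end, the exponents of the composite numbers are even. Those of the primes are even because the product is a square. Finally $e(1)$ is even because the sum is zero. It remains to halve all the exponents. $\square$

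### 3.2. A random approximate solution.

Put $D=Q^2/V^{25}$.

**Proposition 10.** *There are a real number $H\asymp QV^{30}$ and a set $\mathcal B$ of non-integral rationals with odd denominators, disjoint from $\mathcal U$, such that*
$$|\mathcal B\cup\mathcal U_0|=d-D+o(D)$$
*and $\Pi(\mathcal B\cup\mathcal U_0)$ is of type $(3H,Q/V^{57})$.*

*Proof.* Fix an even $C^2$ function $\beta:\mathbf R\to[0,1/2]$, equal to $1/2$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Let $\mathcal F$ be the set of reduced fractions $p/q$ with $q$ odd and $3\le q\le Q$. Give $p/q$ the weight $\beta(p/H)$.

The total weight is continuous in $H$, and has order of magnitude $HQ$ for $H\ge Q$. We can therefore choose $H\asymp d/Q\asymp QV^{30}$ so that it equals $d-D$. Every element of $\mathcal U$ lies in $\mathcal F$ and has weight $1/2$, since $(h+1)Q\le H$.

For $m\ge1$, let $\mathcal F_{j,m}$ be the set of $p/q\in\mathcal F$ with $|p-b_jq|=m$. It has at most $Q$ elements, and its weight is zero for $m>3H$. Since $\gcd(p,q)=\gcd(m,q)$ and $\beta$ is even, its weight is
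$$\sum_q\left(\beta\Big(\frac{m+b_jq}H\Big)+\beta\Big(\frac{m-b_jq}H\Big)\right)=\sum_q2\beta\Big(\frac mH\Big)+O\Big(\frac{h^2Q^3}{H^2}\Big).\tag{3}$$
Here $q$ runs over the odd integers in $[3,Q]$ prime to $m$. The main term does not depend on $j$, and the error is at most $QV^{-58+o(1)}$.

Put each element of $\mathcal F\setminus\mathcal U$ into $\mathcal B$ independently, with probability equal to its weight. The integer
$$N_j(m)=2|\mathcal B\cap\mathcal F_{j,m}|+|\mathcal U\cap\mathcal F_{j,m}|$$
has expectation twice (3). By Hoeffding's inequality [8], it differs from its expectation by more than $2\sqrt H$ with probability at most $2e^{-2H/Q}$. Only $3kH$ pairs $(j,m)$ are concerned, so we can fix $\mathcal B$ such that this never happens.

Summing $N_1(m)$ over $m$ gives $|\mathcal B\cup\mathcal U_0|=d-D+O(H^{3/2})$. We have $H^{3/2}=V^{270+o(1)}=o(D)$, which proves the first assertion.

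Let $(\gamma_j)$ be the representative of $\Pi(\mathcal B\cup\mathcal U_0)$ with $\gamma_1=1$. By Proposition 8 a),
$$\gamma_j^2=\prod_{m\le3H}m^{N_j(m)-N_1(m)}.$$
These exponents have sum zero. They are at most $QV^{-58+o(1)}$ in absolute value, since $\sqrt H=QV^{-60+o(1)}$. Lemma 9 now gives the second assertion. $\square$

### 3.3. Elimination of the large integers.

Let $m^\flat$ denote the largest divisor of $m$ prime to $2V$. The congruences of Lemma 6 a) are used only in the next lemma.

**Lemma 11.** *Let $m$ be prime to $2V$, with $X<m\le3H$, and let $1\le j\le k$. There are at least $QV^{-5-o(1)}$ even integers $q>0$, prime to $m$, such that for all $i\ne j$ the integer $m_i=m-(b_i-b_j)q$ satisfies*
$$m/2<m_i<3m/2,\qquad m_i^\flat\le m/V^{1/5}.$$

*Proof.* Take $q\le m/h$ even, prime to $m$, and congruent to $(1-2b_j)m$ modulo $V$. By Möbius inversion, the number of such $q$ is
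$$\frac{\varphi(m)}{2hV}+O(\tau(m))\ge QV^{-5-o(1)}.$$
The bounds on $m_i$ follow from $|b_i-b_j|<h/2$. If $P\mid V_{ij}$, then $b_i-b_j\equiv1-2b_j\equiv\pm1\pmod P$, so $P\mid m_i$. Hence $m_i^\flat\le m_i/V_{ij}\le m/V^{1/5}$. $\square$

The reduced fraction $b_j+m/q$ contributes $m$ to the $j$-th coordinate of $\Pi$, and $m_i$ to the $i$-th. It determines $(j,m,q)$, because $m$ is the only one of these $k$ integers which is prime to $V$.

**Proposition 12.** *There is a set $\mathcal C$ of rationals with even denominators such that $\mathcal B\cup\mathcal C\cup\mathcal U_0$ has exactly $d$ elements and $\Pi(\mathcal B\cup\mathcal C\cup\mathcal U_0)$ is of type $(X,Q/V^{16})$.*

*Proof.* We build $\mathcal C$ one element at a time. Throughout, we keep a representative of $\Pi(\mathcal B\cup\mathcal C\cup\mathcal U_0)$ of the form
$$\Big(\sigma_j\prod_mm^{e_j(m)}\Big)_j,\tag{4}$$
where $\sigma_j$ is a product of powers of primes dividing $2V$, and $\sum_me_j(m)$ does not depend on $j$.

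To start, take the representative of Proposition 10 and replace each $m$ by $m^\flat$, moving the factor $m/m^\flat$ into $\sigma_j$. Only integers prime to $2V$ then occur, and
$$|e_j(m)|\le\Psi Q/V^{57},\qquad\sum_{j,m}|e_j(m)|\le Q^2V^{-27+o(1)}.$$

*The descent.* Go through the integers $m\in(X,3H]$ prime to $2V$, in decreasing order. When $m$ is reached, put $e=\max_ie_i(m)$. For each $j$, add to $\mathcal C$ exactly $e-e_j(m)$ distinct fractions $b_j+m/q$ from Lemma 11.

Each of these fractions raises $e_j(m)$ by one. For every $i\ne j$, it also raises $e_i(m_i^\flat)$ by one and multiplies $\sigma_i$ by $m_i/m_i^\flat$. We call this a *hit* on $m_i^\flat$. After these additions all the $e_j(m)$ equal $e$, and we remove the diagonal factor $m^e$ from (4).

*The number of additions.* Cut the range of $m$ into intervals whose endpoints have ratio $V^{1/5}$. Since $3H/X=O(V^{33})$, at most $170$ intervals are needed. A hit always falls below the current interval.

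The number of fractions added within an interval is thus at most $2k$ times the value of $\sum_{j,m}|e_j(m)|$ on entering it. Crossing the interval multiplies this sum by at most $1+2k^2$. As $k=V^{o(1)}$, the numbers of additions and of hits never exceed
$$Q^2V^{-27+o(1)},\tag{5}$$
whatever choices are made.

*The choice of the fractions.* Put $E=Q/V^{18}$. Call an integer *saturated* once it has received at least $E$ hits. We always choose $q$ so that no $m_i^\flat$ is saturated.

By (5), at most $QV^{-9+o(1)}$ integers are saturated. Each of them excludes at most $k\Psi$ values of $q$. Under this rule no integer receives more than $E+k$ hits, so $|e_j(m)|\le2E$ when $m$ is reached. Hence at most $4E$ distinct values of $q$ are needed for each pair $(j,m)$. Lemma 11 supplies at least $QV^{-5-o(1)}$, so the process can be completed.

At its end, only integers $m\le X$ occur in (4), and $|e_j(m)|\le2E$.

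*The cardinality.* By (5) and Proposition 10, the set now lacks $D+o(D)$ elements. Add exactly the missing number of reduced fractions $p/q$ with $q$ even, $q\le E$ and $0<p\le X$. There are $\gg XE\gg Q^2/V^{21}$ such fractions, which is more than enough.

They satisfy $1\le|p-b_jq|\le X$ for all $j$, so they differ from the fractions already in $\mathcal C$. For given $j$ and $m$, at most $E$ of them have $|p-b_jq|=m$. We record these values directly in the exponents $e_j(m)$, which then satisfy $|e_j(m)|\le3E$.

*The factors $\sigma_j$.* By the initial bound and (5), a prime $P\mid2V$ occurs in $\sigma_j$ with an exponent $t$ such that $|t|\le Q^2V^{-27+o(1)}$. Write
$$P^t=\prod_{1\le g\le X/P}(Pg/g)^{t_g},$$
with integers $t_g$ of sum $t$ and $|t_g|\le2P|t|/X+1$. There are $w+1$ such primes, each at most $V^{o(1)}$. So $\sigma_j$ is of type $(X,QV^{-24+o(1)})$.

Dividing (4) by its first coordinate gives a representative of type $(X,7E)$, and $7E\le Q/V^{16}$. $\square$

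### 3.4. End of the proof.

*Proof of Theorem 2.* Apply Proposition 8 b) to $\gamma=\Pi(\mathcal B\cup\mathcal C\cup\mathcal U_0)^{-1}$. The sets $\mathcal B$, $\mathcal C$ and $\mathcal U$ are pairwise disjoint. So $\mathcal A=\mathcal B\cup\mathcal C\cup\mathcal U_1$ has $d$ elements, and $\Pi(\mathcal A)=1$.

Let $\Delta$ be a common denominator of the elements of $\mathcal A$. The polynomial
$$A(x)=\prod_{a\in\mathcal A}(x-\Delta a)$$
is split of degree $d$. Its values at the $k$ distinct integers $\Delta b_j$ are non-zero and have the same absolute value, so at least $k/2$ of them are equal. Since $(\log2)/1980>1/2900$, the estimate (1) gives $k/2\ge d^{1/(2900\log\log d)}$ for large $d$. $\square$

Proposition 3, applied to this polynomial with $r=0$ and with $r=\lfloor d/2\rfloor$, gives the two parts of Theorem 1.
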